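# A short proof of the Davis–Olshanskii theorems on relative growth and distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Olshanskii determined the relative growth functions and the distortion functions of infinite cyclic subgroups of finitely generated (solvable) groups. Their proof rests on embedding theorems of Olshanskii and of Olshanskii–Osin. We give a self-contained proof that uses three explicit permutations instead. It also lowers the derived length of the ambient group from 5 to the optimal value 3.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$. Let $H$ be a subgroup of a finitely generated group $G$ with word length $|\cdot|_G$. The *relative growth* of $H$ and, when $H$ has a finite generating set $Y$, its *distortion* are
$$g_H^G(r)=\#\{h\in H:|h|_G\le r\},\qquad \Delta_H^G(r)=\max\{|h|_Y: h\in H,\ |h|_G\le r\}.$$

For nondecreasing functions, write $f\sim g$ if $f(r)\le g(Cr)$ and $g(r)\le f(Cr)$ for some $C\in\mathbb N$ and all $r$. Write $f\approx g$ for the weaker relation given by $f(r)\le Cg(Cr)$ and $g(r)\le Cf(Cr)$. Changing generators preserves $g_H^G$ up to $\sim$ and $\Delta_H^G$ up to $\approx$.

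A function $f:\mathbb N\to\mathbb N$ is *superadditive* if $f(r+r')\ge f(r)+f(r')$. Such a function is increasing and satisfies $f(kr)\ge kf(r)$, so in particular $f(r)\ge r$.

Our main subject is the following theorem. Theorem numbers in [DO] refer to its December 2012 arXiv version.

**Theorem A** (Davis–Olshanskii [DO, Theorem 2.1]).

1. *If a subgroup $H$ of a finitely generated group $G$ is not locally finite, then $g_H^G$ is $\sim$-equivalent to a superadditive function.*
2. *Every countably infinite locally finite group $H$ embeds in a finitely generated group $G$ so that $g_H^G$ is not $\approx$-equivalent (hence not $\sim$-equivalent) to any superadditive function.*
3. *If $f$ is superadditive and $f(r)\le C2^{Cr}$ for some $C$, then $\mathbb Z$ embeds in a finitely generated solvable group $G$ with $g_{\mathbb Z}^G\sim f$.*

The same method gives its companion, whose first two parts answered a question of Sapir.

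**Theorem B** (Davis–Olshanskii [DO, Theorem 2.3]).

1. *If $H$ is an infinite finitely generated group and $f$ is superadditive, then $H$ embeds in a finitely generated group $G$, solvable if $H$ is, with $\Delta_H^G\approx f$.*
2. *The distortion of an infinite cyclic subgroup is $\approx$-equivalent to an increasing superadditive function.*
3. *There are finitely generated solvable groups $H\le G$ such that $\Delta_H^G$ is linearly bounded on an infinite subset of $\mathbb N$, has no recursive upper bound, and is not equivalent to a superadditive function.*
4. *Some finitely presented group has a distorted finitely generated subgroup whose distortion is linearly bounded on an infinite subset of $\mathbb N$ and is not equivalent to a superadditive function.*

### Previous proofs

Osin [Os] described the relative growth of cyclic subgroups of solvable groups up to a coarser, polynomial equivalence.

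To obtain the embeddings above, Davis and Olshanskii construct a length function on $H$ and then quote a theorem that realizes it, up to bi-Lipschitz equivalence, in a finitely generated group. Olshanskii [O1] proved that theorem by small cancellation. The solvable version is due to Olshanskii and Osin [OO]. Its proof uses a weighted Magnus embedding, a cancellation-graph estimate, a parallelogram-free subset of exponential growth in $\mathbb Z\wr\mathbb Z$, and three successive wreath products. For $H$ of derived length $d$, it bounds the derived length of $G$ by $d+4$. I know of no later simplification of this proof.

### What is new

We show that neither realization theorem is needed. A three-generator form of the 1959 construction of B. H. Neumann and H. Neumann [NN], proved from scratch in Lemma 1, is enough.

That construction stores a sequence of elements of $H$ along a line. It controls lengths only roughly, because a word of length $r$ can use the stored elements up to $r$ times. Our observation is that this loss disappears if, at distance about $r$, one stores elements of size at most about $f(r)/r$. Superadditivity is what makes this choice consistent across scales.

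The proofs of Theorem A and Theorem B(1)–(3) quote no external results. They also give more than the original statements.

* The group $G$ has derived length at most $3$ in A(3), which is optimal, and at most $d+2$ in B(1).
* Every nondecreasing $f$ with $f(r)\ge r$ is equivalent to the distortion of the lamplighter group in a finitely generated solvable group (Proposition 3).

For B(4) alone we quote Olshanskii's version of the Higman embedding theorem, as [DO] does. We do not claim to simplify that step.

## 2. Two lemmas

**Lemma 1.** *Let $H$ be generated by a sequence $h_1,h_2,\dots$, with repetitions and trivial terms allowed. Then $H$ embeds in a three-generator group $G$ such that the following hold for all $r\in\mathbb N$.*

* **(a)** *Every $h\in H$ with $|h|_G\le r$ is a product of at most $r$ factors from $\{h_1^{\pm1},\dots,h_r^{\pm1}\}$.*
* **(b)** *For all integers $e_1,\dots,e_r$, we have $|h_1^{e_1}\cdots h_r^{e_r}|_G\le 6r+2\sum_j|e_j|$.*
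* **(c)** *If $H$ is solvable of derived length $d$, then $G$ is solvable of derived length at most $d+2$.*

*Proof.* Put $h_x=1$ for $x\le0$. Let $G$ be generated by the following permutations of $H\times\mathbb Z\times\mathbb Z$. They act on the right and fix all points not mentioned.
$$
\begin{aligned}
a&:(u,i,x)\mapsto(u,\,i,\,x+1),\\
s&:(u,i,x)\mapsto(uh_x,\,i,\,x)\quad\text{if } i\ge0,\\
t&:(u,i,0)\mapsto(u,\,i-1,\,0).
\end{aligned}
$$
Identify $h\in H$ with the permutation $(u,0,0)\mapsto(uh,0,0)$. This identification is an injective homomorphism.

Given $h=h_1^{e_1}\cdots h_r^{e_r}$, put
$$w=as^{e_1}\,as^{e_2}\cdots as^{e_r}\,a^{-r}.$$
This permutation preserves the coordinates $i$ and $x$. It sends $(u,i,0)$ to $(uh,i,0)$ if $i\ge0$, and fixes it if $i<0$. We claim that
$$wtw^{-1}t^{-1}=h.$$
On points with $x\ne0$, the permutation $t$ is trivial, and hence so is the commutator. On $(u,i,0)$, the factor $w$ multiplies $u$ by $h$ when $i\ge0$, and the factor $w^{-1}$ undoes this when $i\ge1$. Thus only the multiplication at $i=0$ survives, which proves the claim.

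In particular every $h_r$ lies in $G$, so $H\le G$. The commutator has $4r+2\sum|e_j|+2$ letters, which gives (b).

For (a), follow the point $(1,0,0)$ along a word of length at most $r$ that takes it to $(h,0,0)$. The third coordinate $x$ never exceeds $r$, and each letter multiplies the first coordinate by $1$ or by $h_x^{\pm1}$.

For (c), every element of $G$ has the form
$$(u,i,x)\mapsto\big(u\,\varphi(i,x),\ i+\psi(x),\ x+n\big).$$
Taking $n$ is a homomorphism $G\to\mathbb Z$. On its kernel, taking $\psi$ is a homomorphism to the abelian group $\mathbb Z^{\mathbb Z}$. The kernel of this second map contains $G''$ and embeds, via $\varphi$, in the Cartesian power $H^{\mathbb Z\times\mathbb Z}$. ∎

**Lemma 2.** *Let $f:\mathbb N\to\mathbb N$ be nondecreasing, and suppose that $kf(r)\le f(Ckr)$ for some $C\in\mathbb N$ and all $k,r\in\mathbb N$. (A superadditive $f$ satisfies this with $C=1$.) Put*
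$$m(r)=\max_{1\le j\le r}\lceil f(j)/j\rceil,\qquad F(r)=r\,m(r).$$
*Then $F$ is superadditive and $F\sim f$.*

*Proof.* The function $F$ is superadditive because $m$ is nondecreasing. Clearly $f\le F$. For $j\le r$ we have $\lceil r/j\rceil j\le2r$, so
$$r\lceil f(j)/j\rceil\le rf(1)+\lceil r/j\rceil f(j)\le 2f(2Cr)\le f(4C^2r).$$
Hence $F(r)\le f(4C^2r)$. ∎

## 3. Proof of Theorem A

**(1)** As in [DO], we pack disjoint balls. By Lemma 2, it is enough to pack balls of one radius.

Enlarge the finite generating set of $G$ to contain generators of an infinite subgroup of $H$. The length $|\cdot|_G$ is unbounded on this subgroup and changes by at most $1$ along each edge of its Cayley graph. So for every $n\ge0$ there is $u_n\in H$ with $|u_n|_G=n$.

Let $B=\{h\in H:|h|_G\le r\}$. The elements of $u_{3jr}B$ have length within $r$ of $3jr$. Hence the sets $u_{3jr}B$ for $0\le j<k$ are disjoint subsets of $H$, all lying in the ball of radius $3kr$. Thus $k\,g_H^G(r)\le g_H^G(3kr)$, and Lemma 2 applies.

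**(2)** Write $H=\{v_1,v_2,\dots\}$. Choose integers $p_1<p_2<\cdots$ with $\#\langle v_1,\dots,v_k\rangle\le\sqrt{p_k}$. Put $h_{p_k}=v_k$, and $h_x=1$ for all other $x$. Lemma 1(a) gives
$$g_H^G(r)\le\#\langle h_1,\dots,h_r\rangle\le\sqrt r .$$
A superadditive function is at least $r$, so it is not equivalent to $g_H^G$.

**(3)** Write $\mathbb Z$ additively, and take $m$ and $F$ from Lemma 2. Since $m\le f$, there is an integer $b\ge2$ with $m(R)\le b^{R-1}$ for all $R\ge2$. Apply Lemma 1 to the sequence
$$h_{R+j}=\min\{b^j,\,m(R)\}\qquad(R=1,2,4,8,\dots;\ \ 0\le j<R).$$
It generates $\mathbb Z$ because $h_1=1$. The resulting group $G$ has derived length at most $3$.

*Upper bound.* We have $0<h_x\le m(x)$ for all $x\ge1$. By Lemma 1(a), an integer $n$ with $|n|_G\le r$ has absolute value at most $r\,m(r)=F(r)$. Hence
$$g_{\mathbb Z}^G(r)\le2F(r)+1\le F(3r).$$

*Lower bound.* Let $0\le n\le F(r)$, and let $R$ be the power of $2$ with $r<R\le2r$. Divide $n$ by $m(R)$ and expand the remainder in base $b$:
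$$n=\sum_{j=0}^{R-2}e_jb^j+q\,m(R),\qquad 0\le e_j<b,\quad 0\le q\le R.$$
Here $m(R)=h_{2R-1}$. If $e_j\ne0$, then $b^j<m(R)$, so $b^j=h_{R+j}$. The coefficients sum to at most $bR$, so Lemma 1(b) gives
$$|n|_G\le12R+2bR\le(24+4b)r.$$
Hence $F(r)\le g_{\mathbb Z}^G((24+4b)r)$.

Therefore $g_{\mathbb Z}^G\sim F\sim f$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

**(1)** Take $m$ and $F$ from Lemma 2. Let $R_0>\#Y$ be a power of $2$, and let $h_1,\dots,h_{R_0-1}$ list $Y$, with repetitions if necessary.

For each power of two $R\ge R_0$, choose $v_R\in H$ with $|v_R|_Y=R\,m(R)$. This is possible because $H$ is infinite. Cut a shortest word for $v_R$ into $R$ pieces of length $m(R)$, and use them as the next terms of the sequence:
$$v_R=h_Rh_{R+1}\cdots h_{2R-1}.$$

Apply Lemma 1. Since $|h_x|_Y\le m(x)$ for all $x\ge 1$, part (a) gives $\Delta_H^G(r)\le F(r)$. Part (b) gives $|v_R|_G\le14R$, so $F(R)\le\Delta_H^G(14R)$. Choosing $R$ with $R_0r\le R<2R_0r$, we get $F(r)\le\Delta_H^G(28R_0r)$. Thus $\Delta_H^G\sim F\sim f$. Part (c) gives the assertion about solvability.

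**(2)** We repeat the argument of [DO]. Include a generator $z$ of $H$ among the generators of $G$. Then $\Delta_H^G(r)=\max\{n:|z^n|_G\le r\}\ge1$. This function is superadditive, and hence increasing, because $|z^{n+n'}|_G\le|z^n|_G+|z^{n'}|_G$.

For (3) and (4) we use the lamplighter group $L=(\mathbb Z/2)\wr\mathbb Z$. It has the generating set $Y=\{c,y\}$, where $c$ generates $\mathbb Z/2$ and $y$ generates $\mathbb Z$.

**Proposition 3.** *If $f:\mathbb N\to\mathbb N$ is nondecreasing and $f(r)\ge r$, then $L$ embeds in a finitely generated solvable group $G$ of derived length at most $4$ with $\Delta_L^G\approx f$.*

*Proof.* Put $c_n=y^ncy^{-n}$. Every element of $L$ has a unique form $\big(\prod_{n\in S}c_n\big)y^k$ with $S\subset\mathbb Z$ finite. In the usual picture, $S$ is the set of lit lamps and $k$ is the position of the lamplighter.

Lighting lamp $n$ requires walking to it, so $|c_n|_Y\ge|n|$. Conversely, suppose $S\cup\{k\}\subset[-N,N]$ with $N\ge1$. Then the element has length at most $7N+1\le8N$: walk to $-N$, sweep to $N$ lighting the lamps of $S$, and walk to $k$.

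Apply Lemma 1 with $h_1=y$, $h_2=c$, and $h_x=c_{f(x)}$ for $x\ge3$. A product of at most $r$ factors from $\{h_1^{\pm1},\dots,h_r^{\pm1}\}$ has
$$S\cup\{k\}\subset[-r,\ r+f(r)]\subset[-2f(r),\,2f(r)].$$
So (a) gives $\Delta_L^G(r)\le16f(r)$. By (b), $|h_{3r}|_G\le20r$, so $f(r)\le f(3r)\le\Delta_L^G(20r)$. ∎

We apply this to step functions. Let $r_1<r_2<\cdots$ be positive integers with $r_{k+1}/r_k\to\infty$, and put
$$f(r)=\min\{r_k:r_k\ge r\}.$$
Then $f(r_k)=r_k$ and $f(r_k+1)=r_{k+1}$. If $\Delta\approx f$ with constant $C$, it follows that

$(*)$ $\ \Delta(r)/r$ is unbounded, but is bounded on the infinite set of positive integers of the form $\lfloor r_k/C\rfloor$.

No superadditive function $\Delta$ satisfies $(*)$. Indeed, suppose $\Delta(n)\le Dn$ for infinitely many $n$. For fixed $r$ and such $n$ we have $\lfloor n/r\rfloor\Delta(r)\le Dn$, and letting $n\to\infty$ gives $\Delta(r)\le Dr$. Hence $f$ is not equivalent to a superadditive function.

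**(3)** List the total recursive functions as $\rho_1,\rho_2,\dots$. Take $r_1=1$ and $r_{k+1}>\max\{kr_k,\rho_k(r_k+1)\}$. Then $f$ has no recursive upper bound. Neither does the distortion $\Delta_L^G\approx f$ supplied by Proposition 3. The other two assertions were just proved.

**(4)** We use the following theorem of Olshanskii [O2], also stated in [OS, §1.3].

> Let $H$ be finitely generated. Let $\ell:H\to\mathbb N\cup\{0\}$ be computable as a function of words in the generators. Suppose that $\ell$ vanishes exactly at $1$, that $\ell(h^{-1})=\ell(h)$ and $\ell(hh')\le\ell(h)+\ell(h')$, and that $\#\{h:\ell(h)\le r\}\le D^r$ for some $D$ and all $r$. Then $H$ embeds in a finitely presented group $K$ so that $C^{-1}\ell(h)\le|h|_K\le C\ell(h)$ for some $C$ and all $h\in H$.

Take $r_k=k!$, and let $G=\langle a,s,t\rangle$ be the group from Proposition 3. For $h\in L$, let $\ell(h)$ be the least length of a word in $a^{\pm1},s^{\pm1},t^{\pm1}$ taking $(1,0,0)$ to $(h,0,0)$.

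Such a word takes $(u,0,0)$ to $(uh,0,0)$ for every $u$, so $\ell$ is symmetric and subadditive. It vanishes only at $1$, and at most $7^r$ elements have $\ell\le r$. It is computable by trying words in order of length, since $f$ is computable and $L$ has solvable word problem.

The proof of Lemma 1(a) used only the point $(1,0,0)$, so (a) holds with $\ell$ in place of $|\cdot|_G$. So does (b), because $\ell\le|\cdot|_G$. The proof of Proposition 3 therefore gives $\max\{|h|_Y:\ell(h)\le r\}\approx f(r)$. Olshanskii's theorem now yields a finitely presented group $K\ge L$ with $\Delta_L^K\approx f$. This distortion satisfies $(*)$ and is not equivalent to a superadditive function. ∎

## 5. Two remarks

**Derived length 3 is optimal.** By P. Hall [H], there are only countably many finitely generated metabelian groups up to isomorphism. Their cyclic subgroups therefore realize only countably many classes of relative growth or distortion functions. The superadditive functions $r\lceil r^\alpha\rceil$, for real $\alpha>0$, are pairwise inequivalent. So derived length $2$ cannot suffice in A(3), nor in B(1) for $H=\mathbb Z$.

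**Large distortion with small relative growth.** In the proof of B(1), take $H=\mathbb Z$, $Y=\{1\}$, $R_0=2$ and $v_R>0$. Then $h_x=m(R)$ for $2\le R\le x<2R$, so $h_1,\dots,h_r$ take at most $1+\log_2r$ distinct values. By Lemma 1(a), every superadditive $f$ is thus realized with
$$\Delta_{\mathbb Z}^G\sim f\qquad\text{and}\qquad g_{\mathbb Z}^G(r)\le(2r+1)^{1+\log_2r}.$$
This improves the upper bound $2^{\sqrt r}$ of [DO, Theorem 2.5(1)]. Taking $f(r)=2^r$ also shows that the lower bound $2^{\sqrt r}$ stated in Theorem 2.5(2) of the arXiv version fails if "exponential distortion" means only $\Delta_H^G\approx2^r$.

## References

[DO] T. C. Davis and A. Yu. Olshanskii, *Relative subgroup growth and subgroup distortion*, Groups Geom. Dyn. 9 (2015), 237–273; arXiv:1212.5208.

[H] P. Hall, *Finiteness conditions for soluble groups*, Proc. London Math. Soc. (3) 4 (1954), 419–436.

[NN] B. H. Neumann and H. Neumann, *Embedding theorems for groups*, J. London Math. Soc. 34 (1959), 465–479.

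[O1] A. Yu. Olshanskii, *Distortion functions for subgroups*, in: Geometric Group Theory Down Under (Canberra, 1996), de Gruyter, 1999, 281–291.

[O2] A. Yu. Olshanskii, *On the subgroup distortion in finitely presented groups*, Mat. Sb. 188 (1997), no. 11, 51–98.

[OO] A. Yu. Olshanskii and D. V. Osin, *A quasi-isometric embedding theorem for groups*, Duke Math. J. 162 (2013), 1621–1648; arXiv:1202.6437.

[OS] A. Yu. Olshanskii and M. V. Sapir, *Length and area functions on groups and quasi-isometric Higman embeddings*, Internat. J. Algebra Comput. 11 (2001), 137–170; arXiv:math/9811107.

[Os] D. V. Osin, *Problem of intermediate relative growth of subgroups in solvable and linear groups*, Proc. Steklov Inst. Math. 231 (2000), 316–338.
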